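\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}

\newcommand{\Teich}{\operatorname{Teich}}
\newcommand{\Tbar}{\overline{\Teich(S)}}
\newcommand{\geod}{{\rm geod}}
\newcommand{\dwp}{d_{\rm WP}}
\newcommand{\dt}{d_{\rm T}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\bf\Large Ekeland's principle and lower bounds for renormalized volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bridgeman, Brock and Bromberg: on a
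relatively acylindrical deformation space $CC(N;S,X)$, renormalized volume
grows at least linearly in the Weil-Petersson distance from the structure
with totally geodesic convex core boundary facing $S$, with constants
depending only on the topology of $S$. In place of a gradient flow we apply
Ekeland's variational principle to the Finsler metric dual to the sup norm on
quadratic differentials. In this metric renormalized volume has no almost
critical points away from its minimum, and it decreases at a definite rate
when the nodes of a noded surface are opened. For quasifuchsian manifolds the
argument also compares renormalized volume with this metric, with
multiplicative constants independent of the genus.
\end{abstract}

\section{Introduction}

A convex cocompact hyperbolic 3-manifold $M$ has two natural finite volumes,
the volume $V_C(M)$ of its convex core and its \emph{renormalized volume}
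$V_R(M)$. The second is a smooth function of the conformal boundary
$\partial_cM$, and its differential is a classical object. Uniformizing the
components of the domain of discontinuity and taking Schwarzian derivatives
gives a holomorphic quadratic differential $\phi_M$ on $\partial_cM$. The
following formula is due to Zograf--Takhtajan and Takhtajan--Teo, with a
geometric proof by Krasnov--Schlenker.

\begin{theorem}[\cite{ZT,TT,KS}]\label{variational}
For a Beltrami differential $\mu$ on $\partial_cM$,
$$dV_R(\mu)=\Re\int_{\partial_cM}\phi_M\,\mu .$$
\end{theorem}

Brock \cite{Brock} proved that the convex core volume of a quasifuchsian
manifold $Q(X,Y)$ is coarsely comparable to the Weil-Petersson distance
$\dwp(X,Y)$. Schlenker \cite{Sch} recovered the upper bound by integrating
Theorem \ref{variational}. The lower bound is harder. Bridgeman, Brock and
Bromberg \cite{BBB2} derived it from the same formula, in the following more
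general setting.

Let $N$ be a compact orientable 3-manifold whose interior has a convex
cocompact hyperbolic structure, and let $S$ be a union of components of
$\partial N$. The pair $(N;S)$ is \emph{relatively acylindrical} if $S$ is
incompressible and no essential annulus has both boundary curves in $S$. Fix a
conformal structure $X$ on $\partial N\setminus S$. The convex cocompact
structures on $N$ that induce $X$ form a space $CC(N;S,X)\cong\Teich(S)$.
Exactly one of them, $M_\geod$, has totally geodesic convex core boundary
facing $S$. The basic examples are acylindrical manifolds, with
$S=\partial N$, and Bers slices, where $M_\geod=Q(X,X)$.

\begin{bigtheorem}[Bridgeman--Brock--Bromberg]\label{main}
Given $\delta>0$ there is $A>0$, depending only on $\delta$ and the topology
of $S$, such that for every relatively acylindrical $CC(N;S,X)$ and every
$M\in CC(N;S,X)$,
$$A\left(\dwp(\partial_cM_\geod,\partial_cM)-\delta\right)\le
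V_R(M)-V_R(M_\geod).$$
\end{bigtheorem}

Taking $\delta=1$ gives \cite[Theorem A]{BBB2}. Our purpose is to give a short
proof. It uses the distance $d_*$ on $\Teich(S)$ whose infinitesimal norm is
dual to the hyperbolic \emph{sup} norm on quadratic differentials, and it
yields a two-sided estimate for that distance.

\begin{bigtheorem}\label{star}
Let $CC(N;S,X)$ be relatively acylindrical, let $\lambda=\lambda(S)<1$ be the
contraction constant of Theorem \ref{contraction}, and let $0<a<1/2$. Then for
$M\in CC(N;S,X)$ and $d=d_*(\partial_cM_\geod,\partial_cM)$,
$$a\left(d-\frac{2\pi|\chi(S)|\tanh^{-1}(2a)}{1-\lambda}\right)\le
V_R(M)-V_R(M_\geod)\le\frac32\,d .$$
For a Bers slice one may take $\lambda=0$. In particular, in every genus,
$$\frac13\left(d_*(X,Y)-\pi|\chi(S)|\log5\right)\le V_R(Q(X,Y))\le
\frac32\,d_*(X,Y).$$
\end{bigtheorem}

\subsection{Descent without a flow}

Suppose that $f$ is a smooth function, bounded below, on a complete Finsler
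manifold. Given a point $x$ and $a>0$, Ekeland's principle produces a point $z$
with
$$f(z)+a\,d(x,z)\le f(x)\qquad\text{and}\qquad\|df_z\|\le a .$$
If $\|df\|$ is small only near one point $\bar x$, then $z$ is near $\bar x$,
and we obtain a lower bound for $f(x)-f(\bar x)$ that is linear in
$d(x,\bar x)$.

For $V_R$ and the Weil-Petersson metric the last hypothesis fails. The norm of
$dV_R$ is $\|\phi_M\|_2$, which can be small far from $M_\geod$, because
$\phi_M$ can concentrate in thin collars. For $d_*$ the norm of $dV_R$ is
$\|\phi_M\|_\infty$. When this is small, the Ahlfors--Weill theorem and the
contraction of the skinning map place $M$ near $M_\geod$. Two things then
remain to be checked.
\begin{itemize}
\item The distance $d_*$ must coarsely dominate $\dwp$. This follows from
Gardiner's formula (Section \ref{sec:metric}), and it shows that the two metrics
have the same completion.
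\item Since $d_*$ is incomplete, $z$ might be a noded surface. We exclude this
by plumbing the nodes open with flat cylinders and showing that $V_R$ then
decreases with slope asymptotically at least $3/2$ (Section \ref{sec:nodes}).
No uniformity is needed in this step.
\end{itemize}
Section \ref{sec:lower} puts these together.

\subsection{Earlier work}

The proof in \cite{BBB2} follows the Weil-Petersson gradient flow of $-V_R$.
Most of it is spent locating the structures with $\|\phi_M\|_2$ small, by means
of a drilling theorem. The flow is restarted at noded limits using the bending
deformations of Bonahon--Otal, and the restarts are controlled by Wolpert's
separation of strata. Bridgeman, Bromberg and Vargas Pallete \cite{BBV} later
showed that no restarts occur; their proof builds on the analysis in
\cite{BBB2}. We use none of these tools or results. In turn, we say nothing
about the flow itself.

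Two ideas come from those papers. Combining Ahlfors--Weill with McMullen's
contraction theorem is the step used in \cite{BBB2} when $\|\phi_M\|_\infty$ is
small. In \cite{BBV} the Schwarzian in a thin collar is described by the ratio
of complex length to hyperbolic length, and the limiting value $2$ that we find
for this ratio appears in the model flow there. Our estimate of complex length
is in the spirit of Minsky's Pivot Theorem \cite{Min}, though the proof uses only
the Schwarz lemma. The metric $d_*$ is an endpoint of the family of $L^p$
metrics on Teichm\"uller space; see \cite{Wu,Li}. Masai and Matsuda
\cite[Remark 2.5]{MM} have pointed out that Theorem \ref{variational} ties $V_R$
to the sup norm.

\subsection{Constants}

The constant $A$ is not effective. As in \cite{BBB2} it depends on McMullen's
contraction constant, and here it also depends on a compactness argument in
Proposition \ref{compare}. The relative form of McMullen's theorem is not stated
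in his paper, so we prove it in the appendix. It is not needed for Bers slices.

\section{Background and notation}

We write $M_Y$ for the point of $CC(N;S,X)$ corresponding to $Y\in\Teich(S)$,
and set $V_R(Y)=V_R(M_Y)$. The restriction of $\phi_{M_Y}$ to $Y$ is $\phi_Y$,
and $M_\geod=M_{Y_\geod}$. The surface $S$ may be disconnected, in which case
its Teichm\"uller space and mapping class group are products. Hyperbolic metrics
have curvature $-1$.

\subsubsection*{Three metrics on Teichm\"uller space}

Let $\rho_Y$ be the hyperbolic area form. For a holomorphic quadratic
differential $\psi$ on $Y$, let $\|\psi\|_p$ be the $L^p(\rho_Y)$-norm of the
function $|\psi|/\rho_Y$. Under the pairing $\langle\psi,\mu\rangle=\int\psi\mu$,
the norms with $p=1,2,\infty$ are dual to continuous Finsler norms on the tangent
bundle of $\Teich(S)$. These define the Teichm\"uller distance $\dt$, the
Weil-Petersson distance $\dwp$ and the distance $d_*$. Thus $d_*$ is the path
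metric of
$$\|\mu\|_*=\sup\{|\langle\psi,\mu\rangle| : \|\psi\|_\infty\le1\}.$$
All three are invariant under the mapping class group. With
$|S|=2\pi|\chi(S)|$, H\"older's inequality gives
\begin{equation}\label{holder}
d_*\le\sqrt{|S|}\,\dwp\le|S|\,\dt .
\end{equation}

\subsubsection*{The Weil-Petersson completion}

By Masur \cite{Mas}, the Weil-Petersson completion $\Tbar$ is the augmented
Teichm\"uller space; see also \cite{Wol}. A point $\hat Y$ consists of a possibly
empty multicurve $\tau$, the \emph{nodes}, and a finite area hyperbolic structure
on $S\setminus\tau$. A sequence $Y_n$ in $\Teich(S)$ converges to $\hat Y$ exactly
when $\ell_\alpha(Y_n)\to\ell_\alpha(\hat Y)$ for all simple closed curves
$\alpha$ with $i(\alpha,\tau)=0$, where the nodes have length zero. The quotient
of $\Tbar$ by the mapping class group is compact.

We also use the collar lemma \cite{Bus}: a simple closed geodesic of length
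$\ell$ has an embedded collar of half-width $w$, where
$\sinh w\,\sinh(\ell/2)=1$.

\subsubsection*{Schwarzian derivatives and the skinning map}

Let $M_Y=\mathbb H^3/\Gamma$ and let $\Omega_Y$ be the part of the domain of
discontinuity that covers $Y$. Each component $D$ of $\Omega_Y$ is a Jordan
domain with quasifuchsian stabilizer $\Gamma_D$. Relative acylindricity says that
\begin{equation}\label{acyl}
\Gamma_D\cap\Gamma_E=\{1\}\quad\text{for distinct components $D,E$ of $\Omega_Y$.}
\end{equation}
The lift of $\phi_Y$ is the Schwarzian $\cS f=(f''/f')'-\frac12(f''/f')^2$ of a
Riemann map $f$ onto $D$. Put $D^*=\widehat\C\setminus\overline D$. The mirror
images of the surfaces $D^*/\Gamma_D$, one for each component of $S$, form a point
$\sigma(Y)\in\Teich(S)$. This defines the \emph{skinning map} $\sigma$. Component
by component, the cover of $M_Y$ associated to $S$ is $Q(Y,\sigma(Y))$, and
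$Y_\geod$ is the fixed point of $\sigma$.

\begin{theorem}[Kraus--Nehari, Ahlfors--Weill; see \cite{Leh}]\label{AW}
We have $\|\phi_Y\|_\infty\le3/2$. If $\|\phi_Y\|_\infty<1/2$ then
$\dt(Y,\sigma(Y))\le\tanh^{-1}(2\|\phi_Y\|_\infty)$.
\end{theorem}

\begin{theorem}[McMullen]\label{contraction}
There is $\lambda\in[0,1)$, depending only on the topology of $S$, such that the
skinning map of every relatively acylindrical $CC(N;S,X)$ is $\lambda$-Lipschitz
for $\dt$.
\end{theorem}

For acylindrical $N$ this is \cite[Theorem 6.1]{McM}. The dependence on $S$ alone
was observed in \cite{BKM}, and the relative case in \cite{BBB2}. For a Bers slice
$\sigma$ is constant.

\subsubsection*{Complex length}

Fix a simple closed curve $\gamma$ on $S$. Let $\cL_\gamma(Z,W)$ be its complex
length in $Q(Z,W)$, taking the continuous branch with
$\cL_\gamma(Z,Z)=\ell_\gamma(Z)$. It is holomorphic in $Z$ and antiholomorphic in
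$W$. It is unchanged when a mapping class fixing $\gamma$ is applied to both
surfaces. The Bers inequality, in the form of \cite[Proposition 6.4]{McM}, is
\begin{equation}\label{bers}
\Re\frac{2\pi}{\cL_\gamma(Z,W)}\ \ge\
\frac{\pi}{\ell_\gamma(Z)}+\frac{\pi}{\ell_\gamma(W)} .
\end{equation}

\subsubsection*{Renormalized volume}

Apart from Theorem \ref{variational}, we need only that $V_R$ is bounded below on
$CC(N;S,X)$ by some constant. By \cite[Theorems 2.16 and 3.7]{BBB1}, if $\beta$ is
the bending lamination of the convex core of $M$ then
$$V_R(M)\ge V_C(M)-\tfrac12L(\beta)\qquad\text{and}\qquad
L(\beta)\le6\pi|\chi(\partial N)|\coth^2(s/4),$$
where $s\in(0,\infty]$ is the length of the shortest compressible geodesic on
$\partial_cM$. Compressible curves lie on the fixed surface $X$, so this gives the
required bound.

\section{Comparing $d_*$ with the Weil-Petersson metric}\label{sec:metric}

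\begin{prop}\label{compare}
Given $\epsilon>0$ there is $\eta=\eta(S,\epsilon)>0$ such that $d_*(Y,Y')<\eta$
implies $\dwp(Y,Y')\le\epsilon$. Consequently, for all $Y,Y'\in\Teich(S)$,
\begin{equation}\label{coarse}
\dwp(Y,Y')\le\frac\epsilon\eta\,d_*(Y,Y')+\epsilon .
\end{equation}
\end{prop}

\begin{proof}
Let $\alpha$ be a simple closed curve with $\ell_\alpha(Y)\le L$. Gardiner's formula
\cite{Gar} says that $d\ell_\alpha=\frac2\pi\Re\langle\Theta,\cdot\rangle$, where
$\Theta$ is a sum over the lifts $\tilde\alpha$ of the geodesic to $\mathbb H^2$.
The term for the imaginary axis is $dz^2/z^2$, so the term for $\tilde\alpha$ has
pointwise norm $\cosh^{-2}d(z,\tilde\alpha)$ at $z$. Take the point nearest to $z$
on each lift. By the collar lemma, these points are the centers of disjoint disks
of a radius depending only on $L$. Comparing each term with an integral over its
disk, we get
$$\sum_{\tilde\alpha}\cosh^{-2}d(z,\tilde\alpha)\le
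C(L)\int_{\mathbb H^2}e^{-2d(z,\zeta)}\,dA(\zeta).$$
The integral is a finite constant, so $|d\ell_\alpha(\mu)|\le C'(L)\|\mu\|_*$.
Hence if $\ell_\alpha(Y_n)$ is bounded and $d_*(Y_n,Y_n')\to0$, then
$\ell_\alpha(Y_n)-\ell_\alpha(Y_n')\to0$.

Suppose now that $d_*(Y_n,Y_n')\to0$ while $\dwp(Y_n,Y_n')>\epsilon$. After
applying mapping classes and passing to a subsequence, $Y_n$ converges to some
$\hat Y\in\Tbar$ with nodes $\tau$. For simple $\alpha$ with $i(\alpha,\tau)=0$ we
have $\ell_\alpha(Y_n)\to\ell_\alpha(\hat Y)$, and so
$\ell_\alpha(Y_n')\to\ell_\alpha(\hat Y)$. Thus $Y_n'\to\hat Y$ as well, a
contradiction.

For \eqref{coarse}, cut an almost shortest path from $Y$ to $Y'$ into
$\lfloor d_*(Y,Y')/\eta\rfloor+1$ pieces of $d_*$-length less than $\eta$.
\end{proof}

With \eqref{holder}, this shows that the two metrics have the same Cauchy
sequences, so $\Tbar$ is also the completion of $d_*$. By Theorems
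\ref{variational} and \ref{AW}, $V_R$ is $\frac32$-Lipschitz for $d_*$. It
therefore extends continuously to $\Tbar$.

\section{Opening the nodes}\label{sec:nodes}

In this section we prove the following.

\begin{prop}\label{descent}
For each $\hat Y\in\Tbar\setminus\Teich(S)$ there is $Z\in\Teich(S)$ with
$$V_R(\hat Y)-V_R(Z)\ge d_*(\hat Y,Z).$$
\end{prop}

Fix $\hat Y$, with nodes $\tau$. The constants in this section may depend on $N$,
$X$ and $\hat Y$, but not on the parameter $y$ below.

\subsubsection*{The plumbing family}

Remove disjoint horocyclic neighborhoods of the cusps of $\hat Y$, leaving a
compact surface $K$. For $y>0$ and each $\gamma\in\tau$, join the corresponding
two boundary circles of $K$ by a flat cylinder
$$\cC_\gamma=\{0\le\Im w\le y\}/\Z .$$
Call the result $Z_y$. We mark $Z_1$ compatibly with $\hat Y$, and mark $Z_y$ by
stretching the cylinders vertically. This is the standard plumbing construction,
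and $Z_y\to\hat Y$ as $y\to\infty$ \cite{Mas,Wol}. For $y\ge1$ the stretch gives
\begin{equation}\label{stretch}
\dt(Z_1,Z_y)\le\tfrac12\log y .
\end{equation}

More generally, for $\Re s>0$ let $Z_s$ be obtained from $Z_1$ by applying
$x+it\mapsto x+ist$ on every cylinder. This map has Beltrami coefficient
$(1-s)/(1+s)$, so $Z_s$ is holomorphic in $s$. The cylinders of $Z_s$ have modulus
$\Re s$, and $Z_{s+i}=T\cdot Z_s$ for a fixed product $T$ of Dehn twists in $\tau$.

\begin{lemma}\label{length}
Let $\gamma\in\tau$. Then $\pi/\ell_\gamma(Z_s)\ge\Re s$, and
$\pi/\ell_\gamma(Z_y)\le y+C$ for real $y\ge1$.
\end{lemma}

\begin{proof}
The cylinder lifts to the annular cover for $\gamma$, which has modulus
$\pi/\ell_\gamma$. This gives the first inequality.

For the second, we may assume that $y$ is large, so that $\ell=\ell_\gamma(Z_y)$
is small. A fixed open neighborhood of $K$ embeds conformally in every $Z_y$. By
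the Schwarz lemma there is $L_0$ such that each point of $K$ lies on a loop in
$Z_y$ of length at most $L_0$ that is not homotopic to a power of $\gamma$. Such a
loop cannot stay in the collar of $\gamma$. So the points of the collar at distance
more than $L_0$ from its boundary form an annulus that misses $K$, and hence lies
in $\cC_\gamma$. Its modulus is
$$\frac2\ell\arctan\sinh(w-L_0)\ge\frac\pi\ell-C,$$
where $w$ is the half-width of the collar. This modulus is at most $y$.
\end{proof}

\subsubsection*{Complex length along the family}

The next lemma says that the complex length of $\gamma$ in $M_{Z_y}$ is
asymptotically twice its length on $Z_y$.

\begin{lemma}\label{complex}
For $\gamma\in\tau$ and $y\ge1$,
$$\frac{2\pi}{\cL_\gamma(Z_y,\sigma(Z_y))}=y+O(y^\lambda).$$
\end{lemma}

\begin{proof}
Put $P(Z,W)=2\pi/\cL_\gamma(Z,W)$. We use the hyperbolic metric $|dz|/\Re z$ on the
right half-plane, for which $\log|z|$ is $1$-Lipschitz.

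We first show that $P(Z_y,Z_1)=y+O(1)$. On the strip $0<\Re s<y+1$ define
$$F(s)=P(Z_{y+1-s},Z_{\bar s})-y .$$
This function is holomorphic, and $\Re F\ge1$ by \eqref{bers} and Lemma
\ref{length}. Replacing $s$ by $s+i$ applies $T^{-1}$ to both surfaces, so $F$ has
period $i$. At $s_0=(y+1)/2$ the two surfaces coincide, and Lemma \ref{length} gives
$$F(s_0)=2\pi/\ell_\gamma(Z_{s_0})-y\le2C+1 .$$
By periodicity and Cauchy's theorem, the mean $m$ of $F$ over the segment
$[t-\frac i2,t+\frac i2]$ does not depend on $t\in[1,y]$. The unit disk about $t$
lies in the strip. By the Schwarz lemma, $F$ therefore maps the segment into the
closed hyperbolic disk of radius $\log3$ about $F(t)$. That disk is convex in the
Euclidean sense, so it contains $m$. Taking $t=1$ and $t=s_0$, we find that $F(1)$
is within distance $\log9$ of $F(s_0)$. Hence
$$|P(Z_y,Z_1)-y|=|F(1)|\le9(2C+1).$$

Next, $W\mapsto P(Z_y,W)-y$ is antiholomorphic, and it has positive real part by
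\eqref{bers}. Applying the Schwarz lemma on a Teichm\"uller disk through $Z_1$ and
$W$ (in the factor containing $\gamma$) gives
$$|P(Z_y,W)-y|\le9(2C+1)\,e^{2\dt(Z_1,W)} .$$
Take $W=\sigma(Z_y)$. By Theorem \ref{contraction} and \eqref{stretch},
$$\dt(Z_1,W)\le\dt(Z_1,\sigma(Z_1))+\tfrac\lambda2\log y,$$
and the lemma follows.
\end{proof}

\subsubsection*{The derivative of renormalized volume}

For a holomorphic function $\psi$ of period $1$ on the strip $0<\Im w<y$, write
$$\oint\psi=\int_0^1\psi(x+it)\,dx .$$
This does not depend on $t$.

\begin{lemma}\label{period}
Let $y\ge4$ and let $f$ be a univalent map of the strip $0<\Im w<y$ into $\C$ with
$f(w+1)=e^Lf(w)$, where $|L|\le2\pi/y$. Then
$$\oint\cS f=-\tfrac12L^2+O(e^{-y}),$$
with a universal implied constant.
\end{lemma}

\begin{proof}
The function $h=f''/f'$ has period $1$. By the Koebe distortion theorem,
$|h|\le16/y$ where $|\Im w-y/2|\le y/4$. So in the expansion
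$h=\sum h_ne^{2\pi in(w-iy/2)}$ we have $|h_n|\le(16/y)e^{-\pi|n|y/2}$. The
coefficient $h_0$ is the increment of $\log f'$ over a period, so
$h_0-L\in2\pi i\Z$. As $|h_0-L|<2\pi$, we get $h_0=L$. Finally,
$$\oint\cS f=\oint\left(h'-\tfrac12h^2\right)=-\tfrac12\sum_nh_nh_{-n}
=-\tfrac12L^2+O(e^{-y}).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{descent}]
Let $k\ge1$ be the number of curves in $\tau$. The tangent vector $\dot Z_y$ is the
Beltrami differential equal to $-1/(2y)$ on the cylinders and to $0$ elsewhere.
For a holomorphic quadratic differential $\psi$ on $Z_y$, written in the coordinate
$w$ on each cylinder, we thus have
\begin{equation}\label{pairing}
\langle\psi,\dot Z_y\rangle=-\frac12\sum_{\gamma\in\tau}\oint_{\cC_\gamma}\psi .
\end{equation}
The hyperbolic metric of $Z_y$ is at most the complete hyperbolic metric of the
open cylinder. So $|\psi|\le(\pi/y)^2\|\psi\|_\infty$ on the middle circle of
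$\cC_\gamma$, and
\begin{equation}\label{speed}
\|\dot Z_y\|_*\le\frac{k\pi^2}{2y^2}.
\end{equation}

We now evaluate \eqref{pairing} on $\phi=\phi_{Z_y}$. Put $\ell=\ell_\gamma(Z_y)$
and $\cL=\cL_\gamma(Z_y,\sigma(Z_y))$. Lift the inclusion of $\cC_\gamma$ to a
univalent map $f_0$ from the strip to the upper half-plane. Let $f$ be $f_0$
followed by the Riemann map onto a component of $\Omega_{Z_y}$. The chain rule for
Schwarzians gives $\phi=\cS f-\cS f_0$ on $\cC_\gamma$. After composing with
M\"obius transformations, both maps omit $0$ and $\infty$ and satisfy
$$f_0(w+1)=e^{\ell}f_0(w),\qquad f(w+1)=e^{\cL}f(w).$$
Both $\ell$ and $|\cL|$ are at most $2\pi/y$, by Lemma \ref{length} and
\eqref{bers}, so Lemma \ref{period} applies. Lemmas \ref{length} and \ref{complex}
give $y\ell\to\pi$ and $y\cL\to2\pi$. Therefore
$$\oint_{\cC_\gamma}\phi=\tfrac12(\ell^2-\cL^2)+O(e^{-y})
=-\frac{3\pi^2}{2y^2}\,(1+o(1)).$$
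By Theorem \ref{variational} and \eqref{pairing},
$$\frac d{dy}V_R(Z_y)=\frac{3k\pi^2}{4y^2}\,(1+o(1)).$$
By \eqref{speed}, this is at least $\|\dot Z_y\|_*$ for all $y$ beyond some $y_0$.
Integrating from $y_0$ to $\infty$ proves the proposition with $Z=Z_{y_0}$.
\end{proof}

\section{Lower bounds on renormalized volume}\label{sec:lower}

We recall Ekeland's principle, with its standard proof.

\begin{lemma}[Ekeland \cite{Eke}]\label{ekeland}
Let $f$ be continuous and bounded below on a complete metric space, and let $a>0$.
For each point $x$ there is a point $z$ such that $f(z)+a\,d(x,z)\le f(x)$ and
$f(z)\le f(w)+a\,d(z,w)$ for all $w$.
\end{lemma}

\begin{proof}
The sets $E(x)=\{w: f(w)+a\,d(x,w)\le f(x)\}$ are closed, and $E(w)\subset E(x)$
when $w\in E(x)$. Starting from $x_0=x$, choose $x_{n+1}\in E(x_n)$ with
$f(x_{n+1})\le\inf_{E(x_n)}f+2^{-n}$. The nested sets $E(x_n)$ have diameters tending
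to zero, so they meet in a single point $z$. Then $z\in E(x)$ and $E(z)=\{z\}$.
\end{proof}

For $0<a<1/2$, set $r(a)=\tanh^{-1}(2a)/(1-\lambda)$.

\begin{prop}\label{key}
For each $Y\in\Teich(S)$ and $0<a<1/2$ there is $Z\in\Teich(S)$ with
$$\dt(Z,Y_\geod)\le r(a)\qquad\text{and}\qquad
a\,d_*(Y,Z)\le V_R(Y)-V_R(Y_\geod).$$
\end{prop}

\begin{proof}
Apply Lemma \ref{ekeland} to $V_R$ on $(\Tbar,d_*)$. We get $Z\in\Tbar$ with
\begin{align}
V_R(Z)+a\,d_*(Y,Z)&\le V_R(Y),\label{ek1}\\
V_R(Z)-V_R(W)&\le a\,d_*(Z,W)\quad\text{for all }W.\label{ek2}
\end{align}
Since $a<1$, Proposition \ref{descent} and \eqref{ek2} force $Z\in\Teich(S)$.
Differentiating \eqref{ek2} at $W=Z$ and using Theorem \ref{variational}, we get
$\Re\langle\phi_Z,\mu\rangle\le a\|\mu\|_*$ for all $\mu$. By duality,
$\|\phi_Z\|_\infty\le a$. Theorems \ref{AW} and \ref{contraction} now give
$$\dt(Z,Y_\geod)\le\dt(Z,\sigma(Z))+\dt(\sigma(Z),\sigma(Y_\geod))
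\le\tanh^{-1}(2a)+\lambda\,\dt(Z,Y_\geod),$$
so $\dt(Z,Y_\geod)\le r(a)$.

If we let $a\to0$, the resulting points $Z$ converge to $Y_\geod$, and \eqref{ek1}
shows that $V_R(Y_\geod)\le V_R(Y)$. As $Y$ was arbitrary, $Y_\geod$ minimizes
$V_R$. Returning to the given $a$, we may therefore replace $V_R(Z)$ by
$V_R(Y_\geod)$ in \eqref{ek1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $a\in(0,1/2)$ with $\sqrt{|S|}\,r(a)\le\delta/2$, and let
$\eta=\eta(S,\delta/2)$ be given by Proposition \ref{compare}. Both depend only on
$S$ and $\delta$. Given $M=M_Y$, take $Z$ from Proposition \ref{key}. By
\eqref{holder} and \eqref{coarse},
$$\dwp(Y,Y_\geod)\le\dwp(Y,Z)+\frac\delta2\le\frac{\delta}{2\eta}\,d_*(Y,Z)+\delta
\le\frac{\delta}{2a\eta}\left(V_R(Y)-V_R(Y_\geod)\right)+\delta .$$
This is the theorem, with $A=2a\eta/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{star}]
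The upper bound holds because $V_R$ is $\frac32$-Lipschitz for $d_*$. The lower bound
follows from Proposition \ref{key}, since
$d_*(Y,Y_\geod)\le d_*(Y,Z)+|S|\,r(a)$ by \eqref{holder}. For a Bers slice take
$\lambda=0$ and $a=1/3$, and use $V_R(Q(X,X))=0$.
\end{proof}

\noindent{\bf Remark.} For incompressible boundary one has $V_R\le V_C$, with
equality when the convex core boundary is totally geodesic
\cite[Theorem 1.2]{BBB1}. So for quasifuchsian and acylindrical manifolds, Theorem
\ref{main} holds with $V_C$ in place of $V_R$. As in \cite{BBB2}, this recovers
Brock's lower bound. Since $\delta$ is arbitrary, it also recovers Storm's theorem
\cite{Sto} that $M_\geod$ is the unique minimum of $V_C$ when $N$ is acylindrical.

\appendix
\section{Appendix: Contraction of the skinning map}

We prove Theorem \ref{contraction}. The strategy is McMullen's \cite{McM}: if
contraction is not uniform, then a geometric limit preserves a holomorphic line
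field, and this leads to a contradiction.

Fix $L=L(S)$ so that every point of every hyperbolic structure on $S$ lies on an
essential loop of length at most $L$. We use the following observation twice.
\begin{quote}
$(*)$ Let $f\colon\Delta\to D\subset\C$ be a Riemann map with $f(0)=0$ and $f'(0)=1$.
A M\"obius transformation $g$ that preserves $D$ and moves $0$ a hyperbolic distance
at most $L$ lies in a compact set depending only on $L$.
\end{quote}
Indeed, $g=f\circ\alpha\circ f^{-1}$, where $\alpha$ lies in a compact set of
automorphisms of the disk $\Delta$ and $f$ lies in the compact family of normalized
univalent maps. A M\"obius transformation is determined by its $2$-jet at $0$.

\begin{proof}[Proof of Theorem \ref{contraction}]
Let $\mu$ be a Beltrami differential on $Y$ with $|\mu|\le1$. Lift it to $\Omega_Y$
and extend it by zero to a $\Gamma$-invariant differential on $\widehat\C$. Its
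restrictions to the surfaces $W=D^*/\Gamma_D$ represent the mirror image of
$d\sigma(\mu)$. So it is enough to find $\lambda(S)<1$ with
$\Re\int_Wq\mu\le\lambda\int_W|q|$ for all holomorphic quadratic differentials $q$
on $W$. If there is none, we have sequences $\Gamma_n$, $\Omega_n=\Omega_{Y_n}$,
$D_n$, $W_n$, $\mu_n$ and $q_n\ne0$, with the underlying manifolds allowed to vary,
and positive $\epsilon_n\to0$, such that
$$\int_{W_n}\left(|q_n|-\Re q_n\mu_n\right)\le\epsilon_n\int_{W_n}|q_n| .$$

\medskip\noindent\emph{Step 1: passing to a limit.}
Let $B(p,R)$ denote a hyperbolic ball in $D_n^*$. Given a measure on $W_n$, the
integral over $p\in W_n$ of the mass of its lift on $B(p,R)$ is its total mass times
the area of $B(p,R)$. Apply this to $|q_n|$ with $R=L$, and to
$|q_n|+\epsilon_n^{-1}(|q_n|-\Re q_n\mu_n)$ with $R=L+1$. We obtain points $p_n$ such
that, after multiplying $q_n$ by a positive constant,
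$$\int_{B(p_n,L)}|q_n|=1,\qquad\int_{B(p_n,L+1)}|q_n|\le C,\qquad
\int_{B(p_n,L+1)}\left(|q_n|-\Re q_n\mu_n\right)\le C\epsilon_n,$$
where $C$ depends only on $L$.

Conjugate $\Gamma_n$ so that $\infty\in D_n$ and a Riemann map
$f_n\colon\Delta\to D_n^*$ has $f_n(0)=p_n=0$ and $f_n'(0)=1$. Choose a nontrivial
$h_n\in\Gamma_{D_n}$ that moves $0$ a distance at most $L$ in $D_n^*$. Using $(*)$,
pass to a subsequence along which
\begin{itemize}
\item $f_n\to f$ and $h_n\to h$;
\item $q_n\to q\not\equiv0$ locally uniformly on $U=f(B(0,L+1))$;
\item $\widehat\C\setminus\Omega_n\to\Lambda$ in the Hausdorff topology, and
$\Gamma_n\to G$ in the Chabauty topology.
\end{itemize}
Then $h(0)\in U$, and each compact subset of $U$ lies in $D_n^*$ for large $n$. Let
$U'=U\setminus\{q=0\}$. From
$$|q_n|\,\bigl|\mu_n-\bar q_n/|q_n|\bigr|^2\le2\left(|q_n|-\Re q_n\mu_n\right)$$
we see that $\mu_n\to\mu_\infty=\bar q/|q|$ in $L^1_{\rm loc}(U')$.

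\medskip\noindent\emph{Step 2: $\Lambda\cap U$ is countable.}
Let $x\in\Lambda\cap U'$. We show that $G$ is discrete and that a nontrivial element
of $G$ fixes $x$. This suffices, since a discrete group is countable.

Let $u_n$ equal $|\mu_n-\mu_\infty|$ on a compact neighborhood of $x$ in $U'$, and
$0$ elsewhere. By the Hardy--Littlewood inequality, $u_n$ and its maximal function
tend to $0$ in measure. So there are points $z_n\to x$ at which both tend to $0$.
Then $\mu_n(z_n)\ne0$ for large $n$, so $z_n$ lies in a component
$E_n\subset D_n^*$ of $\Omega_n$. Moreover, for any positive $t_n\to0$,
\begin{equation}\label{blowup}
\mu_n(z_n+t_nw)\to\mu_\infty(x)\quad\text{in }L^1_{\rm loc}(\C).
\end{equation}
Since $x\in\Lambda$, the conformal radius $r_n$ of $E_n$ at $z_n$ tends to $0$.
Choose a nontrivial $g_n\in\Gamma_{E_n}$ that moves $z_n$ a distance at most $L$ in
$E_n$, and let
$\left(\begin{smallmatrix}a_n&b_n\\c_n&d_n\end{smallmatrix}\right)
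\in{\rm SL}_2(\C)$ be its matrix in the coordinate $z-z_n$. By $(*)$, the numbers
$a_n$, $d_n$, $b_n/r_n$ and $c_nr_n$ are bounded.

Suppose that $|c_n|\to\infty$ along a subsequence. In the coordinate
$w=|c_n|(z-z_n)$ the matrices of the $g_n$ are bounded, with lower left entry of
modulus $1$. They subconverge to a M\"obius transformation that is not affine. By
\eqref{blowup} it preserves a nonzero constant Beltrami differential, so its
derivative is everywhere real and it is affine after all. This contradiction shows
that $c_n$ is bounded. As $b_n\to0$, a subsequence of the $g_n$ converges to some
$g\in G$ with $g(x)=x$.

Both $g_n$ and $h_n$ are now bounded. By J\o rgensen's inequality \cite{Jor}, there
is a fixed neighborhood $O$ of the identity such that every $k\in O\cap\Gamma_n$
generates an elementary group with $g_n$, and also with $h_n$. The group $\Gamma_n$
is purely loxodromic. So if $k\ne1$, then $g_n$ and $h_n$ have the same axis as $k$,
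and hence a common nontrivial power, contrary to \eqref{acyl}. Thus
$O\cap\Gamma_n=\{1\}$, which shows that $G$ is discrete and $g\ne1$.

\medskip\noindent\emph{Step 3: the contradiction.}
By Step 2, the open set $U\setminus\Lambda$ is connected. Since
$U\cap h^{-1}(U)$ is open and nonempty, there is a point $z$ with both $z$ and $h(z)$
in $U\setminus\Lambda$. Choose a compact connected subset of $U\setminus\Lambda$ that
contains $z$ and a neighborhood of $h(z)$. For large $n$ it lies in
$\Omega_n\cap D_n^*$, and hence in a single component $E\ne D_n$ of $\Omega_n$. It
also contains $z$ and $h_n(z)$. So $h_n$ preserves both $E$ and $D_n$, contrary to
\eqref{acyl}.
\end{proof}

\end{document}
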